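\documentclass[11pt,reqno,twoside]{amsart}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak g}
\renewcommand{\k}{\mathfrak k}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\op}{op}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title{Good gradings and the Weyl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification}: 17B20, 17B35.}

\begin{document}

\begin{abstract}
Let $e$ be a nilpotent element of a complex semisimple Lie algebra.
Brundan and Goodwin showed that all {\em good $\R$-gradings} for $e$
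give rise to isomorphic {\em finite $W$-algebras}. We give a short
proof of their theorem from the Poincar\'e--Birkhoff--Witt theorem and
the conjugacy of maximal tori. The cohomological argument of Gan and
Ginzburg, on which the original proof depends, is replaced by back
substitution in a triangular system of equations over a Weyl algebra.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to show by elementary means that the
finite $W$-algebra of a nilpotent element does not depend on the
choices that enter its definition. These algebras go back to Kostant
\cite{K} and Lynch \cite{Ly}, and were defined for arbitrary nilpotent
elements by Premet \cite{P}. We work in the setting of \cite{BG}, which
includes all of these constructions.

Fix a finite dimensional complex semisimple Lie algebra $\g$, with
Killing form $(\,,)$, and a nilpotent element $e \in \g$. For
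$x,y \in \g$, put
$$
\chi(x) = (x,e), \qquad \langle x,y \rangle = \chi([x,y]).
$$
A {\em grading} will be a decomposition
$\Gamma:\g = \bigoplus_{j \in \R} \g_j$ with
$[\g_i,\g_j] \subseteq \g_{i+j}$. We abbreviate $\bigoplus_{i<j} \g_i$
to $\g_{<j}$, and use $\g_{\leq j}$ and $\g_{>j}$ in the same way.
Following \cite{KRW,EK,BG}, we say that $\Gamma$ is {\em good} for $e$
when $e$ has degree $2$ and $\ad e:\g_j \to \g_{j+2}$ is one-to-one for
$j \leq -1$ and onto for $j \geq -1$. In that case
$\langle\,,\rangle$ makes $\g_{-1}$ into a symplectic vector space; see
Lemma~\ref{good}. Each Lagrangian subspace $\k$ of $\g_{-1}$ gives a
subalgebra
\begin{equation}\label{m}
\m = \k \oplus \g_{<-1}
\end{equation}
on which $\chi$ is a character. We call these the subalgebras {\em
attached} to $\Gamma$. The corresponding {\em finite $W$-algebra} is
\begin{equation}\label{H}
H_\m = \End_{U(\g)}(Q_\m)^{\op}, \qquad\text{where}\quad
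Q_\m = U(\g) \otimes_{U(\m)} \C_\chi.
\end{equation}
The result to be proved is due to Brundan and Goodwin
\cite[Theorem 1]{BG}.

\begin{thm}\label{thm1}
Let $\Gamma$ and $\Gamma'$ be good gradings for $e$, and let $\m$ and
$\m'$ be any subalgebras attached to $\Gamma$ and $\Gamma'$,
respectively. Then $H_\m \cong H_{\m'}$ as algebras.
\end{thm}

The proof in \cite{BG}, of which there is also an account in \cite{W},
has two parts. First, $\mathfrak{sl}_2$-theory is used to parameterize
good gradings by the points of a polytope, and a walk through the
alcoves of this polytope reduces the theorem to the case
$\Gamma = \Gamma'$. Second, this case is settled by adapting the proof
of a theorem of Gan and Ginzburg \cite[Theorem 4.1]{GG}. The second part
is the deeper one. It involves a product decomposition with the Slodowy
slice as one factor, the vanishing of Lie algebra cohomology that
results from it, and the spectral sequence of the Kazhdan filtration.
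Sadaka \cite{S} has recovered Theorem~\ref{thm1} by extending this
method to a larger class of subalgebras. For $\Z$-gradings, Losev
\cite{Lo} has given a quite different proof, based on Fedosov
quantization.

All of these proofs determine the associated graded algebra of $H_\m$
along the way. Our point is that two choices of $\k$ can be compared
without knowing anything about the size of $H_\m$. Let
$\n = \g_{\leq -1}$, let $I$ be the two-sided ideal of $U(\n)$ generated
by the elements $x - \chi(x)$ for $x \in \g_{<-1}$, and set
\begin{equation}\label{X}
A = U(\n)/I, \qquad X = U(\g) \otimes_{U(\n)} A.
\end{equation}
Thus $X$ is a $(U(\g),A)$-bimodule, defined without reference to $\k$.
We write $\End_{U(\g),A}(X)$ for its algebra of bimodule endomorphisms.
In the next statement, $\g$ need not even be semisimple.

\begin{thm}\label{thm2}
Let $\g$ be any finite dimensional complex Lie algebra with a grading.
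Suppose that $\chi \in \g^*$ is zero on $\g_j$ for all $j \neq -2$, and
that the form $\langle x,y \rangle = \chi([x,y])$ is non-degenerate on
$\g_{-1}$. Then, in the notation \eqref{m}--\eqref{X}, we have
$$
H_\m \cong \End_{U(\g),A}(X)^{\op}
$$
for every Lagrangian subspace $\k$ of $\g_{-1}$. In particular, the
isomorphism type of $H_\m$ does not depend on $\k$.
\end{thm}

The idea, carried out in section~\ref{s2}, is as follows. The algebra
$A$ is a Weyl algebra, and the choice of $\k$ realizes it as the algebra
of differential operators on a polynomial ring $F$. In a suitable basis,
endomorphisms of $Q_\m$ are the solutions in $\End_\C(F)$ of a
triangular system of commutator equations, while endomorphisms of $X$
are the solutions in $A$ of the {\em same} system. Back substitution
shows that every solution consists of differential operators. In
section~\ref{s3}, we deduce Theorem~\ref{thm1} by joining the two
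gradings with a line segment, along which the isomorphism type of the
finite $W$-algebra is locally constant.

Let us say what is borrowed. For Dynkin gradings, the map underlying
Theorem~\ref{thm2} is the one used in \cite[\S5.5]{GG} to compare the
zero subspace of $\g_{-1}$ with a Lagrangian one. What we believe to be
new is the proof that it is bijective; this proof does not yield the
description of the associated graded algebra obtained in \cite{P,GG}.
The strategy of deforming the grading, and the convexity that makes it
possible, come from \cite{BG}. A deformation along a line segment, with
an exchange of maximal isotropic subspaces at the critical times, is
used by Gomez, Gourevitch and Sahi \cite{GGS} to compare Whittaker
models over local fields. Their exchange rests on the Stone--von Neumann
theorem, which identifies the induced representations themselves. No
such identification exists for the modules $Q_\m$ (see
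Example~\ref{eg}), and Theorem~\ref{thm2} serves as a substitute for it.

\section{Changing the Lagrangian}\label{s2}

Throughout this section, $\g$ and $\chi$ are as in Theorem~\ref{thm2},
and $\k$ is a fixed Lagrangian subspace of $\g_{-1}$. We have
$[\m,\m] \subseteq [\k,\k] + \g_{<-2} \subseteq \m \cap \ker\chi$, so
$\m$ is indeed a subalgebra with character $\chi$. Consider the
$\n$-module
$$
F = U(\n) \otimes_{U(\m)} \C_\chi.
$$
The vectors $v \in F$ such that $xv = \chi(x)v$ for all
$x \in \g_{<-1}$ form a submodule, because
$[\g_{<-1},\n] \subseteq \g_{<-2}$ and $\chi$ vanishes on $\g_{<-2}$.
This submodule contains the generator $1 \otimes 1$. Hence $IF = 0$, and
$F$ is an $A$-module. The first lemma amounts to the classical
characterization of differential operators by means of commutators.

\begin{lem}\label{weyl}
The action on $F$ identifies $A$ with a subalgebra of $\End_\C(F)$. If
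$\psi \in \End_\C(F)$ satisfies $[y,\psi] \in A$ for all $y \in \n$,
then $\psi \in A$.
\end{lem}

\begin{proof}
Extend a basis $x_1,\dots,x_r$ of $\k$ to a basis of $\g_{-1}$ by
adding vectors $y_1,\dots,y_r$ with
$\langle x_i,y_j \rangle = \delta_{i,j}$ and
$\langle y_i,y_j \rangle = 0$. The images of these $2r$ vectors generate
$A$, and satisfy $[x_i,x_j] = [y_i,y_j] = 0$ and
$[x_i,y_j] = \delta_{i,j}$ there. So, in multi-index notation, $A$ is
spanned by the monomials $y^\alpha x^\beta$. By the
Poincar\'e--Birkhoff--Witt (PBW) theorem, the vectors
$y^\alpha \otimes 1$ are a basis of $F$. As each $x_i$ kills
$1 \otimes 1$, we may identify $F$ with $\C[y_1,\dots,y_r]$ so that
$y_i$ acts by multiplication and $x_i$ acts as
$\partial_i = \partial/\partial y_i$.

Any $\psi \in \End_\C(F)$ has a unique expression as a possibly
infinite sum $\sum_\beta f_\beta \partial^\beta$ with polynomial
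coefficients: one solves for $f_\beta$ by induction on $|\beta|$,
evaluating both sides on $y^\beta$. Uniqueness shows that $A$ acts
faithfully, and that its image consists of the finite sums. Writing
$\eps_i$ for the $i$th unit vector, we have
$$
[y_i,\psi] = -\sum_{\beta\,:\,\beta_i > 0}
\beta_i f_\beta\, \partial^{\beta - \eps_i}.
$$
If this is a finite sum for each $i=1,\dots,r$, then only finitely many
$f_\beta$ are non-zero, so $\psi \in A$.
\end{proof}

\begin{lem}\label{basis}
The right $U(\n)$-module $U(\g)$ has a basis $z_1,z_2,\dots$ such that,
for all $y \in \n$ and all $k$,
$$
y z_k = z_k y + \sum_{j<k} z_j\, u_{j,k}(y)
\qquad\text{for some } u_{j,k}(y) \in U(\n).
$$
\end{lem}

\begin{proof}
Choose ordered homogeneous bases of $\g_{>-1}$ and of $\n$. By the PBW
theorem, the ordered monomials in the first of these are a basis of
$U(\g)$ as a right $U(\n)$-module. Each monomial has a length, and a
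degree coming from the grading of $\g$. There are finitely many of each
length, so we can list them as $z_1,z_2,\dots$ in order of length, those
of equal length being listed in order of degree.

We may assume that $y$ is homogeneous, so that it has negative degree.
If $z_k$ has length $l$ and degree $d$, then $[y,z_k]$ is a linear
combination of PBW monomials $z_j u$ of total length at most $l$ and
total degree less than $d$, where $u$ is a monomial in the basis of
$\n$. For such a term, either $z_j$ is shorter than $z_k$, or else $z_j$
has length $l$, in which case $u = 1$ and $z_j$ has degree less than
$d$. Either way, $j<k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Since $Q_\m = U(\g) \otimes_{U(\n)} F = X \otimes_A F$, there is an
algebra homomorphism
$$
\Theta:\End_{U(\g),A}(X) \to \End_{U(\g)}(Q_\m), \qquad
\theta \mapsto \theta \otimes \id_F.
$$
We show that it is bijective. By adjointness of tensor and Hom,
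restriction to $1 \otimes A$ and to $1 \otimes F$ identifies the source
of $\Theta$ with $\Hom_{U(\n),A}(A,X)$ and its target with
$\Hom_{U(\n)}(F,Q_\m)$. We describe these spaces using the
decompositions
$$
X = \bigoplus_j z_j \otimes A, \qquad Q_\m = \bigoplus_j z_j \otimes F
$$
provided by Lemma~\ref{basis}.

A linear map $F \to Q_\m$ has the form
$v \mapsto \sum_j z_j \otimes \psi_j v$ for unique
$\psi_j \in \End_\C(F)$. For $y \in \n$, we have
$$
y \sum_j z_j \otimes \psi_j v
= \sum_j z_j \otimes \Big( y\psi_j + \sum_{k>j} u_{j,k}(y)\psi_k \Big) v.
$$
So this map is $\n$-linear if and only if
\begin{equation}\label{system}
[y,\psi_j] = -\sum_{k>j} u_{j,k}(y)\,\psi_k
\qquad\text{for all $j$ and all $y \in \n$.}
\end{equation}
When this holds, only finitely many $\psi_j$ are non-zero. Indeed, $F$
is a cyclic $\n$-module, and $Q_\m$ is the union of the increasing chain
of $\n$-submodules $\bigoplus_{j \leq k} z_j \otimes F$.

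Likewise, a right $A$-linear map $A \to X$ has the form
$v \mapsto \sum_j z_j \otimes \psi_j v$ for unique $\psi_j \in A$, all
but finitely many of which are zero. The same calculation shows that it
is $\n$-linear if and only if \eqref{system} holds.

In these terms, $\Theta$ is just the inclusion of the set of finitely
supported solutions $(\psi_j)$ of \eqref{system} with entries in $A$
into the set of those with entries in $\End_\C(F)$. Take a solution of
the second kind. If $\psi_k \in A$ for all $k > j$, then the right hand
side of \eqref{system} lies in $A$, so $\psi_j \in A$ by
Lemma~\ref{weyl}. By downward induction on $j$, every $\psi_j$ belongs
to $A$. Hence $\Theta$ is bijective.
\end{proof}

\section{Changing the grading}\label{s3}

Now let $\g$ be semisimple again, with $e$ and $\chi$ as at the start
of the introduction. Since $\langle x,y \rangle = (x,[y,e])$, the
radical of the form $\langle\,,\rangle$ on $\g$ is the centralizer
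$\g_e$ of $e$. Put $n = \frac{1}{2}\dim \g/\g_e$. The following facts
are well known, cf.\ \cite[\S1]{EK} and \cite[\S4]{BG}.

\begin{lem}\label{good}
A grading $\Gamma$ with $e \in \g_2$ is good if and only if
$\g_e \subseteq \g_{>-1}$. If it is good, then the hypotheses of
Theorem~\ref{thm2} hold, and the subalgebras attached to $\Gamma$ are
exactly the $n$-dimensional subspaces $\m$ that are isotropic for
$\langle\,,\rangle$ and satisfy
$\g_{<-1} \subseteq \m \subseteq \g_{\leq -1}$.
\end{lem}

\begin{proof}
For $x \in \g_i$ and $y \in \g_j$, the operator $\ad x \ad y$ shifts
degrees by $i+j$, so $(x,y) = 0$ unless $i+j=0$. Hence $\chi$ vanishes
on $\g_j$ for $j \neq -2$, and the Killing form identifies $\g_{-j}$
with the dual of $\g_j$. The transpose of $\ad e:\g_j \to \g_{j+2}$ is
then $-\ad e:\g_{-j-2} \to \g_{-j}$. So the surjectivity condition in
the definition of a good grading is equivalent to the injectivity
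condition. As $\g_e$ is a graded subspace, the latter says that
$\g_e \subseteq \g_{>-1}$.

Suppose that $\Gamma$ is good. The non-degenerate form induced by
$\langle\,,\rangle$ on $\g/\g_e$ puts the components of degrees $j$ and
$-2-j$ in duality, and for $j \leq -1$ the component of degree $j$ is
$\g_j$ itself. Therefore the form is non-degenerate on $\g_{-1}$, and
$n = \dim \g_{<-1} + \frac{1}{2}\dim \g_{-1}$. Finally, a subspace
between $\g_{<-1}$ and $\g_{\leq -1}$ is of the form
$\k \oplus \g_{<-1}$ with $\k \subseteq \g_{-1}$. It is isotropic if and
only if $\k$ is, and it has dimension $n$ if and only if
$\dim \k = \frac{1}{2}\dim \g_{-1}$.
\end{proof}

Two gradings $\Gamma:\g = \bigoplus_i \g_i$ and
$\Gamma':\g = \bigoplus_j \g_j'$ are said to {\em commute} if
$\g = \bigoplus_{i,j} \g_i \cap \g_j'$. Let $G = \Aut(\g)^\circ$ be the
adjoint group. The next lemma takes the place of \cite[Lemma 19]{BG}. It
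relies on the fact that any two maximal tori of a complex linear
algebraic group are conjugate \cite[\S21.3]{Hum}.

\begin{lem}\label{tori}
If $e$ has degree $2$ in both of the gradings $\Gamma$ and $\Gamma'$,
then there exists $g \in G$ fixing $e$ such that $\Gamma$ and
$g \cdot \Gamma'$ commute.
\end{lem}

\begin{proof}
For $s \in \C$, let $\gamma(s)$ be the automorphism of $\g$ acting on
$\g_j$ as the scalar $\exp(js)$, and define $\gamma'(s)$ from $\Gamma'$
in the same way. The Zariski closures of $\gamma(\C)$ and $\gamma'(\C)$
are connected diagonalizable groups, that is, tori. They lie in the
algebraic group $K = \{g \in G \mid g \cdot e \in \C e\}$, hence in
maximal tori $T$ and $T'$ of $K$. Pick $g \in K$ with $gT'g^{-1} = T$.
Since $\gamma'(s) \cdot e = \exp(2s)e$, we can replace $g$ by a suitable
$g\gamma'(s)$ to arrange also that $g \cdot e = e$. Each weight space of
$T$ on $\g$ is now contained in a single component of $\Gamma$ and in a
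single component of $g \cdot \Gamma'$, so these gradings commute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemma~\ref{good} and Theorem~\ref{thm2}, all subalgebras attached to
a given good grading $\Gamma$ yield isomorphic finite $W$-algebras.
Denote their common isomorphism type by $H(\Gamma)$. We must show that
$H(\Gamma) = H(\Gamma')$. An automorphism $g$ of $\g$ that fixes $e$
also fixes $\chi$, so $g \cdot \Gamma'$ is good and
$H(g \cdot \Gamma') = H(\Gamma')$. By Lemma~\ref{tori}, we may therefore
assume that $\Gamma$ and $\Gamma'$ commute.

For $t \in [0,1]$, define a grading $\Gamma_t:\g = \bigoplus_k \g^t_k$
by placing $\g_i \cap \g_j'$ in degree
$$
d_{i,j}(t) = (1-t)i + tj.
$$
Then $\Gamma_0 = \Gamma$, $\Gamma_1 = \Gamma'$ and $e \in \g_2^t$. Since
$e \in \g_2 \cap \g_2'$, the centralizer $\g_e$ is the sum of its
intersections with the spaces $\g_i \cap \g_j'$. If such an intersection
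is non-zero, then $i,j > -1$, and so $d_{i,j}(t) > -1$. Thus every
$\Gamma_t$ is good, by Lemma~\ref{good}.

Fix $t$. Only finitely many of the spaces $\g_i \cap \g_j'$ are
non-zero, and the functions $d_{i,j}$ are continuous. So, for all
$s \in [0,1]$ close enough to $t$, we have
$$
\g^t_{<-1} \subseteq \g^s_{<-1} \subseteq \g^s_{\leq -1}
\subseteq \g^t_{\leq -1}.
$$
By Lemma~\ref{good} once more, any subalgebra attached to $\Gamma_s$ is
then also attached to $\Gamma_t$, whence $H(\Gamma_s) = H(\Gamma_t)$. We
have shown that $t \mapsto H(\Gamma_t)$ is locally constant on $[0,1]$.
It is therefore constant.
\end{proof}

Although we have had no need for it, the same segment provides the chain
of adjacent gradings in \cite[Theorem 2]{BG}. Choose
$0 = t_0 < \dots < t_N = 1$ so as to include all times at which a
non-constant $d_{i,j}$ with $\g_i \cap \g_j' \neq 0$ takes an integer
value. Then the degrees of each non-zero $\g_i \cap \g_j'$ in
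$\Gamma_{t_{k-1}}$ and in $\Gamma_{t_k}$ lie in a common interval
$[l,l+1]$ with $l \in \Z$, so these two gradings are adjacent in the
sense of \cite{BG}.

\begin{example}\label{eg}
Let $\g = \mathfrak{sl}_3(\C)$ and let $e$ be the matrix unit $e_{1,3}$.
For $p \in \R$, grade $\g$ by putting the diagonal matrices in degree
$0$, $e_{1,2}$ in degree $1-p$ and $e_{2,3}$ in degree $1+p$. The
centralizer $\g_e$ is spanned by $e_{1,2}$, $e_{2,3}$, $e_{1,3}$ and a
diagonal matrix, so this grading is good precisely when $|p|<2$. For
$0<p<2$ and for $-2<p<0$ there is a single attached subalgebra, namely,
$$
\m^+ = \C e_{3,1} \oplus \C e_{3,2} \qquad\text{and}\qquad
\m^- = \C e_{3,1} \oplus \C e_{2,1},
$$
respectively. Both are attached to the grading with $p=0$, for which $A$
is the first Weyl algebra. So one application of Theorem~\ref{thm2}
gives $H_{\m^+} \cong H_{\m^-}$. However, the modules $Q_{\m^+}$ and
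$Q_{\m^-}$ are not isomorphic: $e_{3,2}$ kills the generator of the
first, and acts injectively on the second by the PBW theorem.
\end{example}

\end{document}
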